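\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\uF}{\underline F}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\sDet}{\operatorname{sDet}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pf}{\operatorname{pf}}

\title{Localization for CS manifolds with arbitrary zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

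\begin{document}
\maketitle

\begin{abstract}
We remove all hypotheses on the zeros of the odd vector field $Q$ from the Serganova--Vaintrob localization theorem. The integral of a $Q$-invariant Berezinian is given by an explicit integral over the fixed submanifold of $Q^2$. If this submanifold has dimension $(p|q)$, the integral localizes further to the infinitesimal neighborhood of order $\min(q,\lfloor (p+q)/2\rfloor)$ of the zero scheme of $Q$ inside it. This order is optimal for all $p$ and $q$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{SV}, Serganova and Vaintrob carry the localization formula of Schwarz and Zaboronsky \cite{SZ} over to CS manifolds, that is, smooth supermanifolds whose functions are complex and need not have a real structure. Their theorem concerns an odd vector field $Q$ whose square comes from a compact torus. If the zeros of $Q$ are isolated and nondegenerate, it computes the integral of a $Q$-invariant Berezinian from its values at the zeros. They expect the result to extend to nondegenerate zero loci of positive dimension, and leave this open.

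We prove that extension as a special case of a formula which assumes nothing about the zeros of $Q$. We then ask how much of the Berezinian near the zero scheme $X^Q$ is needed to determine the integral. Its restriction to $X^Q$ is not enough in general. Its restriction to a finite infinitesimal neighborhood is always enough, however singular $X^Q$ may be, and we find the best possible order of this neighborhood in every dimension.

\subsection{Notation and conventions}

CS manifolds are Hausdorff and second countable. We denote by $\uX$ the underlying manifold of $X$, by $\oo_X$ the structure sheaf, by $J$ the ideal generated by odd functions, and by $f^{\red}$ the class of a function modulo $J$. All functions are complex valued. We use three standard facts.
\begin{itemize}
\item Even functions with real reduced parts, together with odd functions, are local coordinates whenever their differentials form a basis \cite[\S4.3]{SV}.
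\item Every CS manifold has a \emph{splitting} $\oo_X\cong\Gamma(\Lambda^\bullet E)$, where $E$ is a complex vector bundle on $\uX$. This is Batchelor's theorem \cite{Bat}; its proof by partitions of unity does not use a real structure.
\item If $\mu$ is a compactly supported Berezinian, possibly with distributional coefficients, then $\int\xi\mu=0$ for every vector field $\xi$.
\end{itemize}
The odd integral is normalized by $\int\eta_n\cdots\eta_1\,[d\eta_1\cdots d\eta_n]=1$, and $dz\,d\bar z=-2i\,dx\,dy$. If $X$ is oriented, a local orientation of the normal bundle of a submanifold orients the submanifold. Our integrands on submanifolds change sign with this choice, so the submanifolds need not be orientable.

For a vector field $\xi$, let $I_\xi$ be the ideal generated by $\xi(\oo_X)$, and let $X^\xi$ be the closed subscheme that it defines. Locally $I_\xi$ is generated by the $\xi$-derivatives of the coordinates.

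\subsection{The localization theorem for arbitrary zeros}

Throughout, $X$ is an oriented CS manifold with an action of a \emph{$Q$-group} in the sense of \cite{SV}. This means that a compact torus $T$ acts on $X$, that $Q$ is a $T$-invariant odd vector field, and that $Q^2$ is the vector field of an element of the complexified Lie algebra $\mathfrak t_\cc$.

Let $Z\subset\uX$ be the set of zeros of $Q$, that is, the support of $X^Q$. Let $F$ be the union of those connected components of $X^{Q^2}$ which meet $Z$. By Lemma \ref{lm:F}, $F$ is always a closed CS submanifold. It contains $X^Q$, and $Q$ restricts to a vector field of square zero on it.

\begin{thm}[Localization]\label{thm:main}
There is an $\oo_F$-linear map
\[\Loc:\Ber_X|_F\to\Ber_F\]
with the following property. If $\omega$ is a compactly supported Berezinian on $X$ and $Q\omega=0$, then $Q\Loc\omega=0$ and
\[\int_X\omega=\int_F\Loc\omega .\]
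\end{thm}

The map $\Loc$ is a determinant divided by an equivariant Euler form; see Definition \ref{def:loc} and Theorem \ref{thm:precise}. The statement expected in \cite{SV} follows.

\begin{cor}\label{cor:bott}
Suppose that $X^Q$ is a CS submanifold and that $Q$ acts invertibly on its conormal bundle. Then $F=X^Q$, the map $\Loc:\Ber_X|_{X^Q}\to\Ber_{X^Q}$ is a canonical isomorphism, and $\int_X\omega=\int_{X^Q}\Loc\omega$ for every compactly supported $Q$-invariant $\omega$.
\end{cor}

In general $X^Q$ is smaller than $F$. Let $I\subset\oo_F$ be its ideal in $F$. On a component of $F$ of dimension $(p|q)$, put
\[\nu=\nu(p,q)=\min\Big(q,\Big\lfloor\frac{p+q}2\Big\rfloor\Big).\]
Let $X^Q_{(\nu)}\subset F$ be the subscheme defined by $I^{\nu+1}$.

\begin{thm}[Optimal order of localization]\label{thm:order}
\leavevmode
\begin{enumerate}
\item The integral of a compactly supported $Q$-invariant Berezinian on $X$ depends only on its restriction to $X^Q_{(\nu)}$.
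\item For all $p,q,r\ge0$ there is an $X$ of dimension $(p+2r|q+2r)$ with $\dim F=(p|q)$, and a compactly supported $Q$-invariant section $\omega$ of $I_Q^{\nu(p,q)}\Ber_X$, such that $\int_X\omega\ne0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:order-precise} recovers the integral from this restriction by an explicit limit. For real analytic data the limit is the pairing with a generalized function killed by $I^{\nu+1}$ (Corollary \ref{cor:analytic}). For smooth data no such generalized function need exist (\S\ref{ex:smooth}).

We also give closed formulas supported on $Z$ in two degenerate situations. Theorem \ref{thm:clean} covers every case in which $X^Q$ is a CS submanifold. Theorem \ref{thm:finite} covers isolated zeros of any finite multiplicity.

\subsection{Comparison with earlier localization theorems}

For real supermanifolds, Schwarz and Zaboronsky \cite{SZ} show that the integral is determined by the restriction of $\omega$ to any \emph{open} neighborhood of $Z$. They compute it for isolated nondegenerate zeros, and show that for a nondegenerate zero submanifold it depends only on $\omega|_{X^Q}$. Zakharevich \cite[Theorem 5.2.2]{Zak} gives the formula in the latter case. Corollary \ref{cor:bott} is the CS counterpart of his theorem, and for discrete $X^Q$ it is the main theorem of \cite{SV}. The formulas of Bruzzo and Fucito \cite{BF}, and of Abath, Corr\^ea and Rodr\'iguez Pe\~na \cite{ACR} in a holomorphic setting, concern isolated zeros. Serganova and Sherman \cite{SS} prove an algebraic localization theorem for $Q$-cohomology.

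Nondegeneracy is a serious restriction. It already fails for the equivariant de Rham differential on $\Pi TM$ when the fixed set in $M$ has positive dimension. In that case Theorem \ref{thm:main} is the formula of Berline--Vergne \cite{BV} and Atiyah--Bott \cite{AB}. See Chen \cite{Chen} for this formula at complex parameters, and Lavaud \cite{Lav} for equivariant forms on supermanifolds. To our knowledge, Theorem \ref{thm:main} for general $Q$ and Theorem \ref{thm:order} are new even for real supermanifolds.

Theorem \ref{thm:order} has an analogue in complex analysis: the Bochner--Martinelli residue current of a holomorphic ideal is killed by a fixed power of that ideal \cite{PTY,And}. The proofs of that fact use resolution of singularities, which is not available for smooth $Q$.

\subsection{Idea of proof}

We use the familiar deformation $\omega\mapsto\omega e^{-tQ\alpha}$, with a decaying exponential and a rescaling of the normal directions as in Bismut's work \cite{Bis}. The odd function $\alpha$ is built from a connection in the manner of Mathai and Quillen \cite{MQ}. We apply the deformation along $F$ rather than along $X^Q$. The even and odd codimensions of $F$ automatically agree, so the limit $t\to\infty$ is a Gaussian integral. Only the even part of this Gaussian has to be nondegenerate, and no normal form for $Q$ is needed.

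For Theorem \ref{thm:order} we deform a second time, inside $F$, and count powers of $t$. The sharp count requires a bound on integrals of Jacobians over the set where a smooth map is small. We obtain it by Yomdin's method of approximation by Taylor polynomials \cite{Yom}.

\subsection{Structure of the paper}

In Section \ref{sec:lin} we define $\Loc$, state the precise form of Theorem \ref{thm:main}, and deduce Corollary \ref{cor:bott}. Section \ref{sec:gauss} reduces an invariant integral to a Gaussian one. Section \ref{sec:calc} evaluates the Gaussian and proves the closed formulas. Section \ref{sec:order} proves the first part of Theorem \ref{thm:order}. Section \ref{sec:ex} proves the second part and gives two further counterexamples.

\section{Linear algebra along the fixed locus}\label{sec:lin}

\subsection{The submanifold $F$}

Replace $T$ by the smallest subtorus whose complexified Lie algebra contains $Q^2$. For a character $\chi$ of $T$, define $\lambda_\chi\in\cc$ by requiring $Q^2f=i\lambda_\chi f$ for functions $f$ of weight $\chi$. If $\chi$ is nontrivial then $\lambda_\chi\neq0$, since otherwise $T$ could be replaced by the identity component of $\ker\chi$.

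\begin{lm}\label{lm:F}
The scheme $F$ is a closed CS submanifold on which $T$ acts trivially. Its ideal $I_F$ is $Q$-stable and contained in $I_Q$. The conormal bundle $\cN=I_F/I_F^2$ has no weight zero part, and on each component of $F$ it has rank $(2r|2r)$ for some $r$.
\end{lm}

\begin{proof}
Suppose that $Q^2$ vanishes at $x\in\uX$. The real and imaginary parts of $Q^2\in\mathfrak t_\cc$ then lie in the Lie algebra of the stabilizer of $x$. By minimality, $T$ fixes $x$.

Choose an even linear map which assigns to each element of $T^*_xX$ a global function vanishing at $x$ with that differential, and which takes real even covectors to functions with real reduced part. Its average over $T$ has the same properties. This gives coordinates near $x$ on whose span $T$ acts linearly. In a weight basis $w_a$ of this span, $Q^2=\sum i\lambda_{\chi_a}w_a\partial_{w_a}$. Hence $I_{Q^2}$ is generated by the coordinates of nonzero weight. So $F$ is a submanifold with trivial $T$-action, and $\cN$ has no weight zero part. The even rank of $\cN$ is even, because its even weights come in conjugate pairs.

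The ideal $I_{Q^2}$ is $Q$-stable because $Q$ commutes with $Q^2$, and it is contained in $I_Q$. Finally, each component of $F$ contains a point $x\in Z$. There $Q(\oo_X)$ lies in the maximal ideal $\mathfrak m_x$, so $Q$ induces an odd operator on the fiber $I_F/\mathfrak m_xI_F$. Its square is invertible, so the even and odd ranks agree.
\end{proof}

Fix a splitting $\oo_F\cong\Gamma(\Lambda^\bullet E)$, and use it to regard functions on $\uF$ as functions on $F$. By the chain rule there is a homomorphism of superalgebras
\[\kappa:\Omega^\bullet(\uF)\to\oo_F,\qquad \kappa(f_0\,df_1\wedge\dots\wedge df_k)=f_0\,Qf_1\cdots Qf_k .\]
It takes $k$-forms into $J^k$. Since $Q^2=0$ on $F$, it satisfies $\kappa\, d=Q\,\kappa$.

\subsection{The localization map}

Let $N$ be the real normal bundle of $\uF$ in $\uX$. From each pair $\pm\chi$ of nontrivial characters choose one, and call it positive. This writes $N=\bigoplus_{\chi>0}N_\chi$ as a sum of complex vector bundles, where the complex linear functions on $N_\chi$ have weight $\chi$. We orient $N$ by this complex structure. Choose a hermitian metric and a unitary connection on each $N_\chi$, with curvature $R_\chi$, and put
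\[\Pf(N)=\prod_{\chi>0}\det(\lambda_\chi-iR_\chi)\in\Omega^{\mathrm{even}}(\uF).\]
The term of degree zero is a nonzero constant on each component, so $\kappa(\Pf(N))$ is invertible. Replacing a positive character $\chi$ by $-\chi$ multiplies both $\Pf(N)$ and the orientation of $N$ by $(-1)^{\operatorname{rk}_\cc N_\chi}$.

The even part of $\cN/J\cN$ is $N^*_\cc$. Choose a $C^\infty(\uF)$-linear, weight preserving lift $\ell$ from $N^*_\cc$ to the even part of $\cN$. Its image generates a subbundle $\cE\subset\cN$ of rank $(2r|0)$. The action of $Q$ on $\cN$ is not $\oo_F$-linear in general, but by the Leibniz rule the induced odd map $\cE\to\cN/\cE$ is linear.

Let $u_1,\dots,u_{2r}$ be a local basis of $\cE$, completed to a basis of $\cN$ by odd elements $\eta_1,\dots,\eta_{2r}$. Write
\begin{equation}\label{eq:C}
Qu_a\equiv\sum_bC_{ab}\eta_b\pmod{\cE}.
\end{equation}
We define $\det(Q):\sDet\cN\to\oo_F$ by $[du|d\eta]\mapsto\det C$. Both sides change by the same factor under a change of these bases, so the map is well defined. It need not be invertible away from $Z$.

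\begin{defi}\label{def:loc}
Under the identification $\Ber_X|_F=\Ber_F\otimes\sDet\cN$, set
\[\Loc=(2\pi)^r\,\frac{\det(Q)}{\kappa(\Pf(N))}:\ \Ber_X|_F\to\Ber_F .\]
\end{defi}

\begin{thm}[Precise form of Theorem \ref{thm:main}]\label{thm:precise}
For every choice of the splitting, the metrics, the connections and the lift $\ell$, the map of Definition \ref{def:loc} has the property stated in Theorem \ref{thm:main}.
\end{thm}

\begin{rmk}
If $F$ is a point, Definition \ref{def:loc} is the localization functional of \cite{SV}. If $X=\Pi TM$ and $Q=d+\iota_\xi$ with $\xi\in\mathfrak t_\cc$, then $F=\Pi T\uF$ and we can take $\kappa$ to be the identity. For an equivariantly closed form $\omega$ the theorem then reads $\int_M\omega=\int_{\uF}(-2\pi)^r\omega/\Pf(N)$.
\end{rmk}

\subsection{The nondegenerate case}

\begin{proof}[Proof of Corollary \ref{cor:bott}, assuming Theorem \ref{thm:precise}]
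Since $Q^2$ is invertible on $I_Q/I_Q^2$, we have $I_Q=I_{Q^2}+I_Q^2$. The ideal $I_Q$ is locally finitely generated, so Nakayama's lemma gives $I_Q=I_{Q^2}$ near $Z$. Thus $X^Q$ is open and closed in $X^{Q^2}$, and $F=X^Q$.

Now $Q$ vanishes on $F$. Therefore $\kappa$ kills forms of positive degree, and $\kappa(\Pf(N))=\prod_{\chi>0}\lambda_\chi^{\operatorname{rk}N_\chi}$. Also $(u|Qu)$ is a basis of $\cN$, and $\det(Q)$ is the isomorphism sending $[du|d(Qu)]$ to $1$.

It remains to see that this does not depend on $\ell$. Work in the summand of $\cN$ of weight $\chi$. Another lift gives a basis $u'=Mu+B\,Qu$, where $M$ is invertible with even entries and $B$ has odd entries. Then $Qu'=M\,Qu-i\lambda_\chi Bu$. The Berezinian of this change of basis is
\[\det\big(1+i\lambda_\chi(M^{-1}B)^2\big).\]
It equals $1$, because every positive even power of a matrix with odd entries has trace zero.
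\end{proof}

\section{Reduction to a Gaussian integral}\label{sec:gauss}

The following lemma is due to Schwarz and Zaboronsky \cite{SZ}; for the CS version see \cite[\S4]{SV}. We recall the short proof.

\begin{lm}\label{lm:cutoff}
Let $K\supset Z$ be a closed $T$-invariant subset of $\uX$, and let $U$ be an open neighborhood of $K$. There is an odd function $\gamma$ such that $\rho=1-Q\gamma$ is $Q$-invariant, is supported in $U$, and equals $1$ near $K$. In particular $\int\omega=\int\rho\omega$ for every compactly supported $Q$-invariant $\omega$.
\end{lm}

\begin{proof}
Near each point outside $Z$ there is an odd function $\varphi$ with $(Q\varphi)^{\red}=1$. This condition is preserved by partitions of unity and by averaging, so there is a $T$-invariant such $\varphi$ on the complement of $Z$. Since $Q^2\varphi=0$, the function $\beta=\varphi/Q\varphi$ satisfies $Q\beta=1$.

Shrink $U$ so that it is $T$-invariant. Choose a $T$-invariant even function $\tau$ which is supported in $U$ and equals $1$ near $K$. Then $\gamma=(1-\tau)\beta$ has the required properties. Finally, $\omega-\rho\omega=Q(\gamma\omega)$.
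\end{proof}

If $\alpha$ is odd with $Q^2\alpha=0$, and $\omega$ is compactly supported and $Q$-invariant, then
\begin{equation}\label{eq:deform}
\int e^{-tQ\alpha}\omega=\int\omega\qquad\text{for all }t.
\end{equation}
Indeed, the $t$-derivative of the integrand is $-Q(\alpha e^{-tQ\alpha}\omega)$.

\begin{prop}\label{prop:gauss}
Let $Y\subset X$ be a closed CS submanifold with $Z\subset\uY$, whose ideal $I_Y$ is stable under $T$ and $Q$. Suppose that each component of $Y$ has codimension of the form $(c|c)$. Let $\sigma$ be an odd $T$-invariant section of $I_Y^2/I_Y^3$ such that $(Q\sigma)^{\red}$ is a positive definite quadratic form on the normal bundle of $\uY$.

In coordinates $(y;u,\eta)$ with $I_Y=(u,\eta)$, regard $Q\sigma$ as a quadratic polynomial in $(u,\eta)$. For $\mu=g\,[dy][du|d\eta]$ put
\[G(\mu)=\Big(\int_{\rr^{c|c}}g(y;0,0)\,e^{-Q\sigma}\,[du|d\eta]\Big)[dy].\]
Then $G(\mu)$ is a globally defined Berezinian on $Y$. If $\omega$ is compactly supported and $Q$-invariant, then $QG(\omega)=0$ and $\int_X\omega=\int_YG(\omega)$.
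\end{prop}

\begin{proof}
By a partition of unity and averaging, lift $\sigma$ to a $T$-invariant odd section $\alpha$ of $I_Y^2$. Then $Q\alpha$ is a section of $I_Y^2$ lifting $Q\sigma$. Write $v=(u,\eta)$. There is a neighborhood $U$ of $\uY$ covered by charts in which
\[Q\alpha=\sum v_av_bS_{ab}(y;v),\qquad \operatorname{Re}(Q\alpha)^{\red}\ge c_0|u|^2 ,\]
where $c_0>0$ depends on the chart. We claim that for every $\mu$ with compact support in $U$, invariant or not,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\int_Xe^{-tQ\alpha}\mu=\int_YG(\mu).
\end{equation}

First let $\mu$ be supported in one chart. Substitute $v\mapsto\varepsilon v$ with $\varepsilon=t^{-1/2}\le1$. The Berezinian of this substitution is $\varepsilon^{c-c}=1$, and the integrand becomes
\[g(y;\varepsilon v)\exp\Big(-\sum v_av_bS_{ab}(y;\varepsilon v)\Big).\]
On the support of the first factor, the coefficients of the nilpotent part of the exponent are $O(1+|u|^2)$, uniformly in $\varepsilon$. Hence all coefficients of the integrand are bounded by a fixed polynomial in $|u|$ times $e^{-c_0|u|^2}$. Dominated convergence gives \eqref{eq:limit}. The left side of \eqref{eq:limit} does not refer to a chart, so the local definitions of $G$ agree. A partition of unity now gives \eqref{eq:limit} in general.

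Take $\rho$ from Lemma \ref{lm:cutoff} with $K=\uY$. Applying \eqref{eq:deform} and \eqref{eq:limit} to $\rho\omega$ gives $\int_X\omega=\int_YG(\omega)$. For any function $f$ on $X$ we also get
\[\int_Y(Qf)\,G(\omega)=\pm\lim_{t\to\infty}\int_XQ\big(fe^{-tQ\alpha}\rho\omega\big)=0 .\]
Every function on $Y$ extends to $X$, so integration by parts shows that $QG(\omega)=0$.
\end{proof}

\section{Calculation of the local contributions}\label{sec:calc}

\subsection{Proof of Theorem \ref{thm:precise}}\label{sec:proof-main}

We apply Proposition \ref{prop:gauss} to $Y=F$. It suffices to find a section $\sigma$ for which $G=\Loc$.

Let $e_1,\dots,e_r$ be a local unitary frame of $N$ with $e_j\in N_{\chi_j}$. Put $\lambda_j=\lambda_{\chi_j}$ and $\Lambda=\operatorname{diag}(\lambda_j)$. Write $\nabla e_k=\sum_jA_{jk}e_j$. Then $\bar A=-A^{\top}$, the curvature matrix is $R=dA+A\wedge A$, and $A$ and $R$ commute with $\Lambda$.

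Let $z_j,\bar z_j\in\cE$ be the images under $\ell$ of the dual frame and of its complex conjugate. Regard $z$ and $\bar z$ as columns, and define columns of odd sections of $\cN$ by
\[\psi=Qz+\kappa(A)z,\qquad\bar\psi=Q\bar z+\kappa(\bar A)\bar z .\]
The bar on $\psi$ is only a label. Put
\[\sigma=\bar z^{\top}(i\Lambda)^{-1}\psi\in S^2\cN=I_F^2/I_F^3 .\]
A change of frame replaces $z$ by $gz$, $\bar z$ by $\bar g\bar z$, and $A$ by $gAg^{-1}-dg\,g^{-1}$, where $g$ is unitary and commutes with $\Lambda$. Since $Qg=\kappa(dg)$, it replaces $\psi$ by $g\psi$. Therefore $\sigma$ is globally defined. It is odd and has weight zero.

Using $Q^2z=i\Lambda z$ and $Q\kappa=\kappa d$, we find
\[Q\psi=i\Lambda z+\kappa(dA)z-\kappa(A)Qz=(i\Lambda+\kappa(R))z-\kappa(A)\psi .\]
Since $\bar\psi^{\top}=Q\bar z^{\top}-\bar z^{\top}\kappa(A)$, it follows that
\begin{equation}\label{eq:Qsigma}
Q\sigma=\bar\psi^{\top}(i\Lambda)^{-1}\psi+\bar z^{\top}\Lambda^{-1}(\Lambda-i\kappa(R))z .
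\end{equation}
The reduced part is $\sum|z_j|^2$, so Proposition \ref{prop:gauss} applies.

Take $u=(z_1,\bar z_1,\dots,z_r,\bar z_r)$, and take $\eta$ and $C$ as in \eqref{eq:C}. We may compute $G$ in this basis. Indeed, if $f\in I_F$ is an even lift of $(z_j+\bar z_j)/2$ or of $(z_j-\bar z_j)/2i$, then $\operatorname{Im}f^{\red}$ vanishes to second order on $\uF$. After correction by an element of $I_F^2$, the function $f$ has real reduced part and can serve as a coordinate.

Only the first term of \eqref{eq:Qsigma} involves $\eta$. It contributes the factor $\prod_j(1+i\bar\psi_j\psi_j/\lambda_j)$ to $e^{-Q\sigma}$. The column $(\psi_1,\bar\psi_1,\dots,\psi_r,\bar\psi_r)$ equals $C\eta$ plus terms free of $\eta$. So the integral of this factor over $\eta$ is
\[\frac{i^r\det C}{\det\Lambda}.\]
The matrix in the second term of \eqref{eq:Qsigma} is the identity plus a matrix of even nilpotents. The ordinary Gaussian formula therefore gives
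\[\int_{\cc^r}e^{-\bar z^{\top}\Lambda^{-1}(\Lambda-i\kappa(R))z}\prod_jdz_j\,d\bar z_j=\frac{(-2\pi i)^r\det\Lambda}{\det(\Lambda-i\kappa(R))}.\]
The product of the two factors is $(2\pi)^r\det C/\kappa(\Pf(N))$. Hence $G=\Loc$.\qed

\subsection{Clean zero loci}

The reduced part of $Q|_F$ is the bundle map
\[s:E\to\cc,\qquad s(\theta)=(Q\theta)^{\red}.\]
The functions $s(\theta)$ form the image of $I$ in $C^\infty(\uF)$. We say that $Q$ has \emph{clean zeros} if $Z$ is a submanifold of $\uF$ and this image is the ideal of all functions vanishing on $Z$. This holds whenever $X^Q$ is a CS submanifold, whatever the action of $Q$ on its conormal bundle.

Assume that the zeros are clean. Identify a neighborhood of $Z$ in $\uF$ with the normal bundle $\pi:V\to Z$, and let $b$ be the rank of $V$. Choose a euclidean metric and a metric connection on $V$. In a local orthonormal frame, let $A$ be the connection matrix and $\Theta=dA+A\wedge A$ the curvature matrix, both pulled back by $\pi$. Let $x_1,\dots,x_b$ be the fiber coordinates.

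By cleanness and a partition of unity, there is a bundle map $\pi^*V^*_\cc\to E$ under which the dual frame goes to odd functions $\eta_j$ with $s(\eta_j)=x_j$. These are linearly independent at each $x\in Z$. Indeed, if $\sum c_j\eta_j$ vanishes at $x$ as a section of $E$, then $\sum c_jx_j$ vanishes to second order at $x$, so all $c_j$ are zero. Put
\[u=Q\eta+\kappa(A)\eta,\qquad\text{so that }u_j^{\red}=x_j .\]
As in \S\ref{sec:proof-main}, a change of frame multiplies $u$ and $\eta$ by the same orthogonal matrix. Hence the ideal $(u,\eta)=(Q\eta,\eta)$ defines a closed $Q$-stable CS submanifold $Y\subset F$ of codimension $(b|b)$ with $\uY=Z$, and $[du|d\eta]$ is independent of the frame.

Let $\pf\Theta$ be the usual Pfaffian, understood as $0$ if $b$ is odd and $1$ if $b=0$. We orient $V$ locally by the frame.

\begin{thm}\label{thm:clean}
If $Q$ has clean zeros and $\omega$ is compactly supported and $Q$-invariant, then
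\[\int_X\omega=\int_Y(-2\pi)^{b/2}\,\kappa(\pf\Theta)\,\frac{(\Loc\omega)|_Y}{[du|d\eta]} .\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:precise} we may replace $(X,\omega)$ by $(F,\Loc\omega)$. Apply Proposition \ref{prop:gauss} to $Y\subset F$, with the trivial torus and $\sigma=\sum u_j\eta_j$. We have $Q\eta=u-\kappa(A)\eta$ and $Qu=\kappa(\Theta)\eta-\kappa(A)u$. Since $A$ is skew-symmetric, the terms containing $A$ cancel in $Q\sigma$, leaving
\[Q\sigma=\sum_ju_j^2-\sum_{j,k}\kappa(\Theta_{jk})\eta_j\eta_k .\]
The integral of $e^{-Q\sigma}$ over $u$ gives $\pi^{b/2}$. The integral over $\eta$ gives $(-2)^{b/2}\kappa(\pf\Theta)$ if $b$ is even, and $0$ if $b$ is odd.
\end{proof}

\subsection{Zeros of finite multiplicity}

A zero $x\in Z$ has \emph{finite multiplicity} if $\oo_{X,x}/I_Q$ is finite dimensional. Then $I_Q$ contains a power of $\mathfrak m_x$, so $x$ is isolated in $Z$. If $x$ is also isolated in $\uF$, the component $F_x$ of $F$ through $x$ is a purely odd space $\rr^{0|q}$, and integration over it extracts one coefficient.

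\begin{thm}\label{thm:finite}
Suppose that all zeros of $Q$ have finite multiplicity. For every compactly supported $Q$-invariant $\omega$,
\[\int_X\omega=\sum_x\frac{(2\pi)^r}{\lambda_1\cdots\lambda_r}\int_{F_x}\det(Q)\,\omega|_{F_x}.\]
The sum runs over those zeros $x$ which are isolated in $\uF$, and $\lambda_1,\dots,\lambda_r$ are the numbers $\lambda_\chi$ for the positive weights of $N$ at $x$, counted with multiplicity.
\end{thm}

\begin{proof}
The terms of the sum are the integrals of $\Loc\omega$ over the components of $F$ of even dimension zero. We must show that the other components contribute nothing. By Lemma \ref{lm:cutoff} on $F$, it suffices to prove that $\int_F\mu=0$ for invariant $\mu$ supported in a small chart around a zero $x$ at which $\dim\uF>0$.

Let $x_1$ be a real coordinate on $\uF$ vanishing at $x$. Some power $x_1^m$ lies in $I$ near $x$, so there is an odd function $\varphi$ with $(Q\varphi)^{\red}=x_1^m$. Then $Q\varphi$ is invertible in $\oo_F[x_1^{-1}]$, and $\beta=\varphi/Q\varphi$ satisfies $Q\beta=1$ in this ring. The rule
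\[fx_1^{-k}\mapsto f\cdot(x_1+i0)^{-k}\]
defines an $\oo_F$-linear map from $\oo_F[x_1^{-1}]$ to generalized functions which commutes with all vector fields. So we may regard $\beta$ as a generalized function on the whole chart with $Q\beta=1$. Hence $\int\mu=\int Q(\beta\mu)=0$.
\end{proof}

\section{Reduction to an infinitesimal neighborhood}\label{sec:order}

We return to arbitrary zeros. Choose a hermitian metric on $E$. For a local unitary frame $\theta_1,\dots,\theta_q$, put
\[s_k=(Q\theta_k)^{\red},\qquad\alpha=\sum_k\bar s_k\theta_k .\]
The odd function $\alpha$ on $F$ is independent of the frame. It is the hermitian version of the function used in \cite{SZ}.

\begin{thm}[Precise form of Theorem \ref{thm:order}(1)]\label{thm:order-precise}
If $\mu$ is a compactly supported section of $I^{\nu+1}\Ber_F$, not necessarily $Q$-invariant, then
\begin{equation}\label{eq:decay}
\int_Fe^{-tQ\alpha}\mu=O(t^{-1/2+\varepsilon})\qquad(t\to\infty)
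\end{equation}
for every $\varepsilon>0$. Consequently, let $\omega$ be a compactly supported $Q$-invariant Berezinian on $X$, and let $\omega'$ be any compactly supported Berezinian on $F$ which agrees with $\Loc\omega$ on $X^Q_{(\nu)}$. Then
\[\int_X\omega=\lim_{t\to\infty}\int_Fe^{-tQ\alpha}\omega' .\]
\end{thm}

Since $\Loc$ is $\oo_F$-linear, the restriction of $\Loc\omega$ to $X^Q_{(\nu)}$ depends only on that of $\omega$. So this theorem implies Theorem \ref{thm:order}(1).

\subsection{An estimate for smooth maps}

\begin{lm}\label{lm:jac}
Let $0\le j\le p$, and let $g=(g_1,\dots,g_j)$ be real smooth functions on a neighborhood of $K=[0,1]^p$. For every $\varepsilon>0$,
\[\int_Ke^{-t|g|^2}\,|dg_1\wedge\dots\wedge dg_j|\,dx=O(t^{-j/2+\varepsilon})\qquad(t\to\infty).\]
\end{lm}

\begin{proof}
We may assume that $j\ge1$. It is enough to treat one minor, say $\Delta_g=\det(\partial g_a/\partial x_b)_{a,b\le j}$. Fix an integer $D>2$. The constants $C$ below depend only on $g$ and $D$. We first show that for $0<\delta<1$,
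\begin{equation}\label{eq:sublevel}
\int_{K\cap\{|g|\le\delta\}}|\Delta_g|\,dx\le C\delta^{\,j-j^2/D}.
\end{equation}

Divide $K$ into $n^p$ cubes of side $1/n$, where $n=\lceil\delta^{-j/D}\rceil$. On one such cube, let $P$ be the Taylor polynomial of $g$ of degree $D$ at the center. On this cube $\|g-P\|_{C^1}\le Cn^{-D}\le C\delta^j$. Therefore $|\Delta_g|\le|\Delta_P|+C\delta^j$, and $|g|\le\delta$ implies $|P|\le C\delta$.

Fix $x_{j+1},\dots,x_p$. By B\'ezout's theorem, each point of $\rr^j$ has at most $D^j$ preimages under $P$ at which $\Delta_P\ne0$. The area formula then gives
\[\int_{\{|P|\le C\delta\}}|\Delta_P|\,dx_1\cdots dx_j\le C\delta^j .\]
Integrating over the other $p-j$ variables in the small cube gives $C\delta^jn^{j-p}$. Summing over all cubes bounds the left side of \eqref{eq:sublevel} by $C\delta^jn^j+C\delta^j$, which proves \eqref{eq:sublevel}.

Now take $\delta=t^{-1/2+1/D}$. The region $|g|>\delta$ contributes $O(\exp(-t^{2/D}))$ to the integral in the lemma. By \eqref{eq:sublevel}, the rest contributes $O(t^{(-1/2+1/D)(j-j^2/D)})$. The exponent tends to $-j/2$ as $D\to\infty$.
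\end{proof}

\subsection{Proof of Theorem \ref{thm:order-precise}}

The second assertion follows from Theorem \ref{thm:precise}, from \eqref{eq:deform} on $F$, and from \eqref{eq:decay} applied to $\omega'-\Loc\omega$. We prove \eqref{eq:decay}.

Work in coordinates $x_1,\dots,x_p$ on $\uF$ and a unitary frame $\theta_1,\dots,\theta_q$. The ideal $I$ is generated by the $p$ odd functions $Qx_m\in J$ and the $q$ even functions
\[Q\theta_k=s_k+n_k,\qquad n_k\in J^2 .\]
By a partition of unity, we may assume that $\mu$ is a product of $\nu+1$ of these generators and a Berezinian $\mu_0$ supported in a coordinate cube. We have
\[Q\alpha=|s|^2+\sum_k\bar s_kn_k+\sum_k\kappa(d\bar s_k)\theta_k .\]
Expand the product of generators and the nilpotent part of the exponential. This writes $e^{-tQ\alpha}\mu$ as a finite linear combination of terms, each equal to $e^{-t|s|^2}\mu_0$ times a product of
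\begin{itemize}
\item $a$ factors $s_k$, $b$ factors $Qx_m$ and $c$ factors $n_k$, where $a+b+c=\nu+1$;
\item $l$ factors $t\bar s_kn_k$;
\item $j$ factors $t\kappa(d\bar s_k)\theta_k$, with distinct indices $k_1,\dots,k_j$.
\end{itemize}

Consider a nonzero term. There are only $p$ odd generators, and $J^{q+1}=0$. Therefore
\[b\le p,\qquad b+2(c+l+j)\le q .\]
The second inequality gives $b+c+l+j\le q$. The sum of the two gives $2(b+c+l+j)\le p+q$. Thus $b+c+l+j\le\nu$, which is equivalent to
\begin{equation}\label{eq:count}
a\ge l+j+1 .
\end{equation}

The coefficients of $\kappa$ of a differential form are bounded on the cube by a constant times the norm of the form. So after integration over the odd variables, our term is bounded by
\begin{multline*}
C\,t^{l+j}|s|^{a+l}e^{-t|s|^2}\,|d\bar s_{k_1}\wedge\dots\wedge d\bar s_{k_j}|\\
\le C'\,t^{\,l+j-(a+l)/2}\,e^{-t|s|^2/2}\,|d\bar s_{k_1}\wedge\dots\wedge d\bar s_{k_j}| .
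\end{multline*}
Split each $\bar s_{k_m}$ into real and imaginary parts. The wedge product becomes a combination of forms $dg_1\wedge\dots\wedge dg_j$ with $g$ real and $|g|\le|s|$. By Lemma \ref{lm:jac}, the integral of our term over the cube is
\[O\big(t^{\,l+j-(a+l)/2-j/2+\varepsilon}\big)=O\big(t^{(l+j-a)/2+\varepsilon}\big).\]
By \eqref{eq:count}, this is $O(t^{-1/2+\varepsilon})$.\qed

\subsection{The analytic case}

The next construction follows the definition of residue currents by analytic continuation \cite{PTY,And}. We use Atiyah's theorem \cite{At}: if $h\ge0$ is real analytic and not identically zero on a connected manifold, then on each relatively compact open set $h^\zeta$ extends from $\operatorname{Re}\zeta>0$ to a meromorphic function of $\zeta\in\cc$ with values in generalized functions.

\begin{cor}\label{cor:analytic}
Suppose that $\uF$, $E$ and $s$ are real analytic. Then there is a generalized function $\mathcal R$ on $F$ with $I^{\nu+1}\mathcal R=0$ such that
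\[\int_X\omega=\int_F\mathcal R\cdot\Loc\omega\]
for every compactly supported $Q$-invariant $\omega$.
\end{cor}

\begin{proof}
Choose the metric on $E$ to be analytic, which is possible by Grauert's theorem \cite{Gr}. Then $h=|s|^2$ is analytic, and $e^{-tQ\alpha}$ is $e^{-th}$ times a polynomial in $t$ with smooth coefficients. For large $\operatorname{Re}\zeta$, put
\[W(\zeta)=\zeta\int_1^\infty t^{-\zeta-1}e^{-tQ\alpha}\,dt .\]
For nonintegral $\zeta$ with $\operatorname{Re}\zeta>k$, the incomplete gamma function satisfies
\[\int_1^\infty t^{k-\zeta-1}e^{-th}\,dt=\Gamma(k-\zeta)\,h^{\zeta-k}-\sum_{n\ge0}\frac{(-h)^n}{n!\,(n+k-\zeta)} .\]
On components where $h\equiv0$ the first term is zero. By Atiyah's theorem, $W$ has a meromorphic continuation. Let $\mathcal R$ be the constant term of its Laurent series at $\zeta=0$.

Let $\mu$ be compactly supported, and suppose that $\Phi(t)=\int_Fe^{-tQ\alpha}\mu$ has a limit $L$ as $t\to\infty$. Then
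\[\int_FW(\zeta)\mu=\zeta\int_1^\infty t^{-\zeta-1}\Phi(t)\,dt\]
for all $\operatorname{Re}\zeta>0$, and this tends to $L$ as $\zeta\downarrow0$. Hence $\int_F\mathcal R\mu=L$. For sections $\mu$ of $I^{\nu+1}\Ber_F$ we have $L=0$ by \eqref{eq:decay}, so $I^{\nu+1}\mathcal R=0$. For $\mu=\Loc\omega$ we have $L=\int_X\omega$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The order is optimal}

We prove Theorem \ref{thm:order}(2) by taking products of the following pieces. Each carries a compactly supported $Q$-invariant Berezinian $\omega$ with nonzero integral.

\begin{enumerate}
\item[(A)] $\rr^{1|1}$, with $Q=\theta\partial_x$ and $\omega=f(x)\theta\,[dx|d\theta]$, where $f$ has compact support and integral $1$. Here $Q^2=0$, and $\omega\in I_Q\Ber$ because $\theta=Qx$.

\item[(B)] $\rr^{0|2}$, with $Q=\theta_1\theta_2\partial_{\theta_2}$ and $\omega=\theta_2\theta_1[d\theta_1d\theta_2]$. Again $Q^2=0$ and $\omega\in I_Q\Ber$. The Berezinian is invariant because $\int(Qf)\omega=(Qf)(0)=0$ for all $f$.

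\item[(C)] $\rr^{1|0}$ or $\rr^{0|1}$, with $Q=0$ and any compactly supported $\omega$ of integral $1$.

\item[(D)] $\Pi T\rr^2$, with $Q=d+\iota_\xi$ for the rotation field $\xi$. Let $\omega$ be the standard Berezinian times a compactly supported $\rho$ from Lemma \ref{lm:cutoff}. Here $F$ is a point, and $\int\omega\neq0$ by Corollary \ref{cor:bott}.
\end{enumerate}

If $p\ge q$, take $q$ copies of (A). If $p<q$, take $p$ copies of (A) and $\lfloor(q-p)/2\rfloor$ copies of (B). In both cases the number of factors is $\nu(p,q)$. Add factors (C) to reach dimension $(p|q)$, and then add $r$ factors (D).

Equip the product with the sum of the vector fields and the product $\omega$ of the Berezinians. Then $\dim F=(p|q)$, the Berezinian $\omega$ is an invariant section of $I_Q^{\nu}\Ber_X$, and $\int_X\omega\ne0$.\qed

\medskip
All of these examples have real forms, so the order is optimal for real supermanifolds as well. The product of (B) and (D) has a single zero, of finite multiplicity. It shows that $\omega|_{X^Q}$ does not determine the integral even in the situation of Theorem \ref{thm:finite}.

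\subsection{Corollary \ref{cor:analytic} fails for smooth vector fields}\label{ex:smooth}

On $\rr^{2|2}$ with coordinates $z,\bar z,\psi,\theta$, let $Q_n=\psi\partial_{\bar z}+z^n\partial_\theta$, where $n\ge1$. Then $Q_n^2=0$. If $\tau$ is a bump function equal to $1$ near $0$, then
\[\rho_n=\tau+z^{-n}(\partial_{\bar z}\tau)\,\psi\theta\qquad\text{and}\qquad\omega_n=z^{n-1}\rho_n\,[dz\,d\bar z|d\psi\,d\theta]\]
are $Q_n$-invariant. By Cauchy's formula, $\int\omega_n=\pm\int z^{-1}\partial_{\bar z}\tau\,dz\,d\bar z\ne0$.

Choose disjoint closed discs which shrink to a point of $\rr^2$ outside all of them. Let $z_n$ be the center of the $n$-th disc. On this disc put a translate of $\varepsilon_n\rho_nQ_n$ supported in its interior. If $\varepsilon_n>0$ decreases fast enough, the sum $Q$ of these fields is smooth. It has square zero because $Q_n\rho_n=0$.

Each $z_n$ is an isolated point of $Z$. A translate of $\omega_n$, made with a smaller bump function, is $Q$-invariant, has nonzero integral, and vanishes to order $n-1$ at $z_n$. So a generalized function supported on $Z$ which computes all invariant integrals would have order at least $n-1$ at $z_n$ for every $n$. This is impossible, since the points $z_n$ lie in a compact set.

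\subsection{The torus cannot be replaced by a compact group}

Let $\xi_1,\xi_2$ generate the rotations of $S^2$ about two perpendicular axes, and put $\xi=\xi_1+i\xi_2$. On $X=\Pi TS^2$ let $Q=d+\iota_\xi$. Then $Q^2$ comes from the complexified Lie algebra of $SO(3)$, and $Q$ has no zeros.

Let $\Omega$ be the area form, and choose a function $H$ with $dH=\iota_\xi\Omega$. The function $\Omega-H$ on $X$, multiplied by the standard Berezinian, is $Q$-invariant and has integral $\pm4\pi$. Thus no localization theorem holds if one assumes only that $Q^2$ lies in the complexified Lie algebra of a compact group acting on $X$.

\end{document}
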